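\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\setenumerate{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}
  {\end{proof}}

\title{Multicolour Ramsey numbers of tight cycles in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
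Write $r_q(C^{(k)}_{kn})$ for the $q$-colour Ramsey number of the $k$-uniform tight cycle on $kn$ vertices. We prove that there are absolute constants $c,C>0$ such that for all $k\ge3$ and $q\ge2$,
\[
    q-Cq^{1-c}-o(1)\;\le\;\frac{r_q(C^{(k)}_{kn})}{kn}\;\le\;q+o(1)\qquad\text{as }n\to\infty.
\]
The new part is the lower bound, which does not depend on $k$. With two colours the ratio is $1+1/k+o(1)$, by a theorem of Pfenninger, so in large uniformity there is always an almost spanning monochromatic tight cycle. Our result shows that this fails for every sufficiently large fixed number of colours, and that the elementary density bound is then nearly sharp. We also prove an off-diagonal version, and corresponding results for tight paths of all lengths divisible by $k$. The main tool is a stable form of the pigeonhole principle on $\ZZ^m$ whose parameters are independent of $m$.
\end{abstract}

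\maketitle

\section{Introduction}

Given $k$-uniform hypergraphs $H_1,\dots,H_q$, their \emph{Ramsey number} $r(H_1,\dots,H_q)$ is the smallest $N$ for which every colouring of the edges of the complete hypergraph $K^{(k)}_N$ with colours $1,\dots,q$ has, for some $i$, a copy of $H_i$ in colour $i$. When all the $H_i$ equal $H$ we write $r_q(H)$. For long even cycles in graphs, a colour of largest density nearly determines the answer: for $q\ge4$ and even $n$ we have
\[
    (q-1+o(1))n\le r_q(C_n)\le\left(q-\tfrac12+o(1)\right)n,
\]
by results of Sun, Yang, Xu and Li~\cite{SYXL} and of Knierim and Su~\cite{KS}.

We study the same problem for hypergraphs. The \emph{tight cycle} $C^{(k)}_n$ has $n$ vertices arranged around a circle, with an edge on each interval of $k$ of them; the \emph{tight path} $P^{(k)}_n$ is defined in the same way on a line. The analogues of even cycles are the cycles $C^{(k)}_{kn}$. Their two-colour Ramsey numbers are
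\begin{equation}\label{eq:two}
    r_2(C^{(k)}_{kn})=(k+1+o(1))n.
\end{equation}
This is due to Haxell, {\L}uczak, Peng, R\"odl, Ruci\'nski and Skokan~\cite{HLPRRS} for $k=3$, to Lo and Pfenninger~\cite{LP} for $k=4$, and to Pfenninger~\cite{Pf} in general. Hng~\cite{Hng} recently found the two-colour off-diagonal asymptotics for $k=3$ in all residue classes. In particular, he showed that $r(C^{(3)}_{3s},C^{(3)}_{3t})=3s+t+o(s)$ for $s\ge t\ge13$.

In all these results on divisible lengths, a tight cycle is asymptotically no harder to find than the perfect matching it contains. For $q$ colours, the Ramsey number of a matching with $n$ edges is $kn+(q-1)(n-1)$, by the theorem of Alon, Frankl and Lov\'asz~\cite{AFL}. Together with the density theorem of Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM}, this gives
\begin{equation}\label{eq:gap}
    1+\frac{q-1}{k}-o(1)\;\le\;\frac{r_q(C^{(k)}_{kn})}{kn}\;\le\;q+o(1).
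\end{equation}
The two sides differ by a factor of order $\min\{q,k\}$. The closest earlier work that we know is by Lichev and Luo~\cite{LL}, who constructed colourings with small monochromatic tight components. Their result implies that the right-hand side is asymptotically correct when $k$ is fixed and $q\to\infty$. It relies on the existence of designs and needs $q$ to be large in terms of $k$. (See also~\cite[Section~2]{BDL} for lower bounds for hypergraph paths.)

This leaves open what happens when the number of colours is fixed and the uniformity is large. Here the left-hand side of~\eqref{eq:gap} tends to $1$, and~\eqref{eq:two} suggests that there should always be an almost spanning monochromatic tight cycle. We show that the truth lies at the other end of~\eqref{eq:gap}, up to a relative error that depends only on $q$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $k\ge3$ and $q\ge2$. Let $n_1\ge\dots\ge n_q\ge2$ be integers and set $\sigma:=\sum_{i=1}^q(n_i-1)$.
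\begin{enumerate}[label=(\alph*)]
\item\label{it:lower} We have
\[
    r(C^{(k)}_{kn_1},\dots,C^{(k)}_{kn_q})>\bigl(1-C(n_1/\sigma)^{1/800}\bigr)k\sigma .
\]
In the diagonal case, for all $n\ge2$ we have
\[
    r_q(C^{(k)}_{kn})>\bigl(q-\min\{k^2,\,Cq^{1-1/400}\}\bigr)k(n-1).
\]
\item\label{it:upper} For every $\eta>0$, if $n_1$ is sufficiently large in terms of $k$, $q$ and $\eta$, then
\[
    r(C^{(k)}_{kn_1},\dots,C^{(k)}_{kn_q})\le(1+\eta)k\sigma .
\]
\end{enumerate}
\end{theorem}

Thus, as long as no single length is a substantial part of the total, the Ramsey number is close to the sum of the lengths, whatever the uniformity. For instance, there is one number $q$ such that for every $k$ and all large $N$, some $q$-colouring of $K^{(k)}_N$ has no monochromatic tight cycle on $N/1000$ or more vertices. For fixed $k$ the theorem determines the limiting ratio in~\eqref{eq:gap} up to an additive constant independent of $q$, as in the graph case. Part~\ref{it:upper} is a direct consequence of~\cite{ABCM}; our contribution is part~\ref{it:lower}.

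For paths, the recent proof of Kalai's conjecture~\cite{MV} supplies an upper bound with no assumption on the lengths. We therefore get an estimate which is uniform in all the parameters.

\begin{corollary}\label{cor:paths}
Both lower bounds in Theorem~\ref{thm:main}\ref{it:lower} hold with tight paths in place of tight cycles, and $r(P^{(k)}_{kn_1},\dots,P^{(k)}_{kn_q})\le k\sigma+k$. In particular, for all $k\ge3$ and $n,q\ge2$,
\[
    r_q(P^{(k)}_{kn})=\bigl(1+O(q^{-1/400})\bigr)\,qk(n-1),
\]
where the implied constant is absolute.
\end{corollary}

Our method also allows consecutive edges to differ in more than one vertex. For $1\le d<k$ and $d\mid n-k$, let $P^{(k,k-d)}_n$ be obtained from $P^{(k)}_n$ by keeping every $d$th edge, starting with the first.

\begin{theorem}\label{thm:overlap}
There is an absolute constant $C$ such that for all $q\ge2$, $1\le d<k$ and $n\ge4k$ with $d\mid n-k$,
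\[
    \frac{qn}{Cd^{156}}\le r_q(P^{(k,k-d)}_n)\le qn .
\]
\end{theorem}

Finally, Gy\'arf\'as~\cite{Gy} proved that every $k$-colouring of $K^{(k)}_N$ has a spanning monochromatic component, where two edges are regarded as adjacent whenever they meet. For tight components the corresponding number of colours does not grow with $k$.

\begin{theorem}\label{thm:span}
There is an absolute constant $q_0$ such that for all $k\ge2$ and $N\ge q_0k$, the edges of $K^{(k)}_N$ have a $q_0$-colouring in which every monochromatic tight component misses at least $\lfloor N/(q_0k)\rfloor$ vertices.
\end{theorem}

Our colourings split the vertex set into about $k/S$ blocks, where $S$ does not depend on $k$. For each edge they locate blocks which contain nearly their fair share of its vertices. Such blocks exist by the pigeonhole principle. The difficulty is to choose them, using a number of rules independent of $k$, so that most choices do not change when one vertex of the edge is replaced. Lemma~\ref{lem:selector} shows that this is possible.

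Related questions have been studied for Sperner labellings of the discrete simplex by Mirzakhani and Vondr\'ak~\cite{MiV}, who bound the number of labels on each upward cell, and for colourings of $\ZZ^m$ by Dranishnikov and Sapir~\cite{DS}. Our proofs borrow several standard devices: staggered boundaries, as in Ostrand's covers~\cite{Os}; locality-sensitive hashing by random slabs~\cite{DIIM}; the collision argument of the leftover hash lemma~\cite{ILL} and the link between extractors and samplers~\cite{Zu}; and the modular sum strategy for hat guessing (see~\cite{BHKL}).

Section~\ref{sec:outline} proves the upper bounds, states our two main lemmas and deduces the lower bounds from them. In Section~\ref{sec:colouring} we build the colourings, and in Section~\ref{sec:selector} we prove Lemma~\ref{lem:selector}. Some open problems are given in Section~\ref{sec:conclusion}.

\subsection{Notation and definitions}

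We write $[m]=\{1,\dots,m\}$, and we count $1$ as a power of two. For $x\in\mathbb{R}^m$ let $\bar x$ be the average of its coordinates; we use the same notation for functions on $[m]$.

A \emph{$k$-graph} is a $k$-uniform hypergraph. Two of its edges are \emph{adjacent} if they share exactly $k-1$ vertices, and its \emph{tight components} are the connected components of the edge set under this relation. The \emph{monochromatic tight components} of a colouring are the tight components of its colour classes. A \emph{cover} of a set of edges is a set of vertices meeting each of them. Both $C^{(k)}_{kn}$ and $P^{(k)}_{kn}$ consist of one tight component and contain $n$ disjoint edges, so neither has a cover of size less than $n$.

\section{Upper bounds and proof outline for lower bounds}\label{sec:outline}

\subsection{Proving upper bounds}

We quote two density theorems. Neither is used for the lower bounds.

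\begin{theorem}[{\cite[Theorem~1]{ABCM}}]\label{thm:ABCM}
For all $\delta>0$ and $k\ge3$ there is $N_0$ such that the following holds for all $\alpha\in[0,1]$. Every $k$-graph with $N\ge N_0$ vertices and at least $(\alpha+\delta)\binom Nk$ edges contains a tight cycle of length $\ell$ for every $\ell\le\alpha N$ divisible by $k$.
\end{theorem}

The second is Kalai's conjecture for tight trees, specialised to paths.

\begin{theorem}[\cite{MV}]\label{thm:Kalai}
Let $N,n\ge k\ge2$. Every $k$-graph with $N$ vertices and more than $\frac{n-k}{k}\binom N{k-1}$ edges contains $P^{(k)}_n$.
\end{theorem}

\begin{proof}[Proof of the upper bounds]
For Theorem~\ref{thm:main}\ref{it:upper}, set $N:=\lfloor(1+\eta)k\sigma\rfloor$, $\alpha_i:=kn_i/N$ and $\delta:=\eta/(q(2+\eta))$. If $n_1$ is large, then $\sum_i\alpha_i\le2/(2+\eta)$, and so $\sum_i(\alpha_i+\delta)\le1$. In any $q$-colouring of $K^{(k)}_N$, some colour $i$ therefore has at least $(\alpha_i+\delta)\binom Nk$ edges, and Theorem~\ref{thm:ABCM} applies.

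For paths, recall that $\binom Nk=\frac{N-k+1}{k}\binom N{k-1}$. If $N=k\sigma+k$, then some colour $i$ has more than $(n_i-1)\binom N{k-1}$ edges, and it contains $P^{(k)}_{kn_i}$ by Theorem~\ref{thm:Kalai}. In the same way $r_q(P^{(k)}_n)\le q(n-k)+k\le qn$, which gives the upper bound in Theorem~\ref{thm:overlap}.
\end{proof}

\subsection{Proving lower bounds}

The lower bounds in Theorem~\ref{thm:main} follow from the next lemma, which is proved in Section~\ref{sec:colouring}.

\begin{lemma}\label{lem:colouring}
There is an absolute constant $C_0$ such that for all $k\ge2$ and $q,\tau\in\NN$ there are an integer
\[
    N\ge\bigl(q-\min\{k^2,\,C_0q^{1-1/400}\}\bigr)k\tau
\]
and a $q$-colouring of $K^{(k)}_N$ in which every monochromatic tight component has a cover of size at most $\tau$.
\end{lemma}

It rests on the following notion.

\begin{definition}
Fix $\lambda\in\NN$, the \emph{radius}. Let $\phi_1,\dots,\phi_R\colon\ZZ^m\to[m]$ be maps, not necessarily distinct, and let $\eps,L\ge0$. An index $i\in[R]$ is \emph{good at} $x\in\ZZ^m$ if
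\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\phi_i(y)=\phi_i(x)$ for all $y\in\ZZ^m$ with $\|x-y\|_1\le\lambda$, and
\item\label{G2} $x_{\phi_i(x)}\ge\bar x-L$.
\end{enumerate}
The maps form an \emph{$(\eps,L)$-selector of size $R$ on $\ZZ^m$} if at least $(1-\eps)R$ indices are good at every $x\in\ZZ^m$.
\end{definition}

The point of the next lemma is that $\eps$, $L$ and $R$ do not depend on $m$. It is proved in Section~\ref{sec:selector}.

\begin{lemma}\label{lem:selector}
There is a power of two $t_0\ge32$ with the following property. For every radius $\lambda$ and all powers of two $m$ and $t$ with $t\ge\max\{t_0,\lambda\}$, there is a $(16/t,\,t^{36})$-selector of size $t^{120}$ on $\ZZ^m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:lower} and Corollary~\ref{cor:paths}]
For the diagonal bounds, apply Lemma~\ref{lem:colouring} with $\tau=n-1$.

For the off-diagonal bounds, set $u:=\sigma/n_1$. We may assume that $u\ge4$, as otherwise there is nothing to prove when $C$ is large. Set $g:=\lfloor\sqrt u\rfloor$ and $\tau:=\lfloor\sigma/g\rfloor-n_1\ge1$. Form disjoint groups $G_1,\dots,G_g\subseteq[q]$ greedily, closing a group as soon as the sum of $n_i-1$ over its members reaches $\tau$. Each group has sum at most $\tau+n_1\le\sigma/g$, so we do not run out of indices.

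Apply Lemma~\ref{lem:colouring} with $g$ colours and this $\tau$. Since $g\tau\ge\sigma-g(n_1+1)\ge(1-2/\sqrt u)\sigma$ and $g\ge\sqrt u/2$, the number of vertices is at least $(1-(2C_0+2)u^{-1/800})k\sigma$.

Let $K$ be a tight component of colour $j\in[g]$. Split a cover of $K$ of size at most $\tau$ into sets $A_{K,i}$, for $i\in G_j$, with $|A_{K,i}|\le n_i-1$. Recolour each edge of $K$ with some $i\in G_j$ such that the edge meets $A_{K,i}$. Do this for every $K$. A tight component of new colour $i$ lies inside a single old component $K$, so it is covered by $A_{K,i}$. Hence it contains neither $C^{(k)}_{kn_i}$ nor $P^{(k)}_{kn_i}$.
\end{proof}

\section{Constructing the colourings}\label{sec:colouring}

Throughout this section the vertex set is partitioned into $m$ \emph{blocks}, and each block into $p$ \emph{cells}, which are numbered $1,\dots,p$. For an edge $e$, let $x(e)\in\ZZ^m$ record the number of vertices of $e$ in each block. Then $\overline{x(e)}=k/m$, and $\|x(e)-x(e')\|_1\le2|e\sm e'|$. Given a selector, we call $i$ \emph{good for $e$} if it is good at $x(e)$, and we call block number $\phi_i(x(e))$ the \emph{$i$-block of $e$}.

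\subsection{Proof of Lemma~\ref{lem:colouring}}

The following lemma turns a selector into a colouring. Each vertex wears a hat in $\ZZ_T$, and the sum of the hats in an edge singles out one of its vertices. That vertex then cannot change its hat without changing the colour of the edge.

\begin{lemma}\label{lem:hats}
Suppose that $\ZZ^m$ has an $(\eps,L)$-selector of radius $2$ and size $R$. Let $s,T,p,\tau\in\NN$ satisfy $s\le k/m-L$ and $T\le(1-\eps)Rs$. Then the complete $k$-graph on $mpT\tau$ vertices has a colouring with $Rp+RsT$ colours in which every monochromatic tight component has a cover of size $\tau$.
\end{lemma}

\begin{proof}
Split each of the $mp$ cells into $T$ \emph{atoms} of size $\tau$, indexed by $\ZZ_T$. The \emph{hat} of a vertex is the index of its atom. We shall give each edge $e$ a colour and an \emph{anchor}, which is an atom meeting $e$.

Let $i$ be good for $e$. By~\ref{G2}, the $i$-block of $e$ contains at least $s$ vertices of $e$. List in increasing order the cells of this block which meet $e$, and let the \emph{rank} of such a cell be its position in the list. Call $i$ \emph{crowded} if some cell of rank at most $s$ contains two or more vertices of $e$. If $i$ is not crowded, then there are cells of ranks $1,\dots,s$, and each contains exactly one vertex of $e$.

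\smallskip
\textbf{Type 1:} some good index is crowded. Choose such an index $i$. Let $F$ be the first cell of the $i$-block containing at least two vertices of $e$, let $z\in[s]$ be its rank, and let $h$ be the hat of some vertex of $e\cap F$. Give $e$ the colour $(i,z,h)$. Its anchor is the atom of $F$ with index $h$.

\smallskip
\textbf{Type 2:} no good index is crowded. List in lexicographic order all pairs $(i,u)\in[R]\times[p]$ such that $i$ is good for $e$ and cell $u$ of the $i$-block has rank at most $s$. There are at least $(1-\eps)Rs\ge T$ such pairs. Number the first $T$ of them by $0,\dots,T-1$. The colour of $e$ is the pair $(i,u)$ whose number is the sum of the hats of all $k$ vertices of $e$, modulo $T$. Its anchor is the atom containing the unique vertex of $e$ in cell $u$ of the $i$-block.

\smallskip
This uses at most $RsT+Rp$ colours. It suffices to prove that adjacent edges $e$ and $e'$ of the same colour have the same anchor, since that atom then covers their component. Let $i$ be the first entry of their colour. By~\ref{G1}, the two edges have the same $i$-block.

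Suppose that the colour is $(i,z,h)$, and let $F$ and $F'$ be the cells chosen for $e$ and $e'$. We must show that $F=F'$. If not, we may assume that $F$ precedes $F'$. Then $F$ contains at least two vertices of $e$ and at most one of $e'$. So the vertex of $e\sm e'$ lies in $F$, and $F$ still meets $e'$. Hence every cell meeting $e$ also meets $e'$. In particular, at least $z$ cells of the block which precede $F'$ meet $e'$. This is impossible, as $F'$ has rank $z$ for $e'$.

Now suppose that the colour is $(i,u)$. Let $y$ and $y'$ be the unique vertices of $e$ and $e'$ in cell $u$ of the common $i$-block. If $y=y'$, we are done. Otherwise $e'=(e\sm\{y\})\cup\{y'\}$, so $e$ and $e'$ have the same number of vertices in every cell. They therefore have the same list of pairs. As they received the same pair, their hat sums agree in $\ZZ_T$. So $y$ and $y'$ have the same hat, and they lie in the same atom.
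\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:colouring}]
On $\ZZ^1$ the constant map is a $(0,0)$-selector of size $1$. If $q>k^2$, then Lemma~\ref{lem:hats} with $m=R=1$, $s=T=k$ and $p=q-k^2$ gives a suitable colouring on $(q-k^2)k\tau$ vertices. If $q\le k^2$, this bound is trivial.

It remains to obtain $N\ge(1-C_0q^{-1/400})qk\tau$, where we take $C_0:=\max\{t_0,38\}$. This is trivial if $q<t_0^{400}$. Otherwise, let $t\ge t_0$ be the largest power of two with $t^{400}\le q$. Since $1/t<2q^{-1/400}$, it is enough to obtain $N\ge(1-19/t)qk\tau$. If $k<t^{37}$, then $k^2\le q/t$ and the previous paragraph applies.

So let $k\ge t^{37}$, and choose a power of two $m$ with $t^{37}\le k/m<2t^{37}$. Take the selector of radius $2$ and size $R=t^{120}$ given by Lemma~\ref{lem:selector}, and set
\[
    s:=\lfloor k/m\rfloor-t^{36},\qquad T:=(1-16/t)Rs,\qquad p:=\lfloor(q-4t^{314})/R\rfloor .
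\]
These are positive integers. We have $RsT\le(Rs)^2\le4t^{314}$, so Lemma~\ref{lem:hats} uses at most $q$ colours. Moreover $ms\ge(1-2/t)k$ and $Rp\ge q-5t^{314}\ge(1-1/t)q$. Hence the number of vertices is
\[
    mpT\tau=(1-16/t)(ms)(Rp)\tau\ge(1-19/t)qk\tau.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:overlap} and~\ref{thm:span}}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:overlap}]
The path $P^{(k,k-d)}_n$ has more than $n/(2d)$ edges and maximum degree at most $\lceil k/d\rceil\le2k/d$. So it has no cover of size $\tau:=\lfloor n/(4k)\rfloor\ge n/(8k)$.

Let $t\le4t_0d$ be the least power of two with $t\ge\max\{t_0,2d\}$. If $q<t^{120}$, then the trivial lower bound $n$ suffices, so assume that $p:=\lfloor q/t^{120}\rfloor\ge1$. Let $m$ be the largest power of two less than $k/t^{36}$, or $m=1$ if there is none. Take cells of size $\tau$, and take the selector of radius $2d$ from Lemma~\ref{lem:selector}.

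If $i$ is good for $e$, then the $i$-block of $e$ meets $e$. This follows from~\ref{G2}, or is trivial if $m=1$. Colour $e$ with a pair $(i,u)$ such that $i$ is good for $e$ and cell $u$ of the $i$-block meets $e$. This uses at most $q$ colours. By~\ref{G1}, two edges of colour $(i,u)$ which share $k-d$ vertices have the same $i$-block. A monochromatic copy of the path would thus be covered by a single cell, so there is none. The number of vertices is
\[
    mp\tau\ge\frac{k}{2t^{36}}\cdot\frac{q}{2t^{120}}\cdot\frac{n}{8k}=\frac{qn}{32t^{156}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Set $p:=t_0^{36}+2$ and $q_0:=t_0^{120}p$. Choose a power of two $m$ with $k\le m<2k$, and split the vertices into $mp$ cells, each of size at least $\lfloor N/(q_0k)\rfloor$. Take the selector of radius $2$ from Lemma~\ref{lem:selector} with $t=t_0$.

Given an edge $e$, choose an index $i$ which is good at $-x(e)$. By~\ref{G2}, block $\phi_i(-x(e))$ contains at most $k/m+t_0^{36}<p$ vertices of $e$. So some cell $u$ of this block is disjoint from $e$, and we colour $e$ with $(i,u)$. By~\ref{G1}, the chosen cell is the same for all edges of a monochromatic tight component.
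\end{proof}

\section{Stable selection and proving Lemma~\ref{lem:selector}}\label{sec:selector}

We fix the radius $\lambda$ for the whole section. We first give two simple constructions, which increase the dimension at the cost of increasing the size. The main step, Lemma~\ref{lem:compress}, reduces the size again, and does so regardless of the dimension.

\subsection{The induction}

\begin{lemma}\label{lem:base}
For all $b,R\in\NN$ there is a $(b^2/R,\,3\lambda bR)$-selector of size $R$ on $\ZZ^b$.
\end{lemma}

\begin{proof}
For $i\in[R]$, let $\phi_i(x)$ be the least $v\in[b]$ maximising $x_v+3\lambda iv$. Then $x_{\phi_i(x)}\ge\max_vx_v-3\lambda bR$, which gives~\ref{G2}. If~\ref{G1} fails, then there are $v\ne v'$ with $|x_v-x_{v'}+3\lambda i(v-v')|\le\lambda$. For each pair $v\ne v'$, this holds for at most one $i$.
\end{proof}

\begin{lemma}\label{lem:compose}
Suppose that $\ZZ^m$ has an $(\eps_1,L_1)$-selector of size $R_1$ and that $\ZZ^b$ has an $(\eps_2,L_2)$-selector of size $R_2$. Then $\ZZ^{mb}$ has an $(\eps_1+\eps_2,\,L_1/b+L_2)$-selector of size $R_1R_2$.
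\end{lemma}

\begin{proof}
Denote the two selectors by $(\phi_i)$ and $(\psi_j)$. Write $x\in\ZZ^{mb}$ as $(x^1,\dots,x^m)$ with $x^u\in\ZZ^b$, and let $\Sigma(x)\in\ZZ^m$ be the vector of the coordinate sums of $x^1,\dots,x^m$. The map with index $(i,j)$ computes $u=\phi_i(\Sigma(x))$ and selects coordinate $\psi_j(x^u)$ of $x^u$.

All but an $(\eps_1+\eps_2)$-fraction of the pairs $(i,j)$ are such that $i$ is good at $\Sigma(x)$ and $j$ is good at $x^u$. These pairs satisfy~\ref{G1}, because neither $x\mapsto\Sigma(x)$ nor $x\mapsto x^u$ increases $\ell_1$-distances. The selected entry is at least $\Sigma(x)_u/b-L_2\ge\bar x-L_1/b-L_2$.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $t\ge\lambda$ be an integer which exceeds a suitable absolute constant, and let $\eps<1$. If $\ZZ^m$ has an $(\eps,L)$-selector of size $(2t)^{120}$, then it has an $(\eps+7/t,\,t^{10}(L+1))$-selector of size $t^{97}$.
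\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:selector}]
Let $t_0$ be a sufficiently large power of two. We use induction on $m$, proving the statement for all admissible $t$ at once. By Lemma~\ref{lem:base}, for every $b\le t^{11}$ there is a $(1/t,3t^{35})$-selector of size $t^{23}$ on $\ZZ^b$. If $m\le t^{11}$, we take this selector and repeat each map $t^{97}$ times.

Otherwise, write $m=m'b$ with $b=t^{11}$. The induction hypothesis for $m'$ and $2t$ gives an $(8/t,(2t)^{36})$-selector of size $(2t)^{120}$ on $\ZZ^{m'}$. Lemma~\ref{lem:compress} turns it into a $(15/t,\,t^{10}((2t)^{36}+1))$-selector of size $t^{97}$. Combining this with the selector on $\ZZ^b$ by Lemma~\ref{lem:compose}, we obtain a $(16/t,L)$-selector of size $t^{120}$ on $\ZZ^m$ with
\[
    L=\frac{(2t)^{36}+1}{t}+3t^{35}\le t^{36}.\qedhere
\]
\end{proof}

The rest of the section proves Lemma~\ref{lem:compress}. From now on $t\ge\lambda$ is sufficiently large, and
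\[
    n:=t^{10},\qquad J:=t^{87},\qquad Q:=2^{120}t^{33},\qquad M:=QJ=(2t)^{120}.
\]

Here is the idea. We divide $x$ into $n$ nearly equal shares, so that a unit change in $x$ affects only one share. Choosing a good index for each share gives a word in $[M]^n$. We hash this word to a sample of $J$ indices, in such a way that most of the sample is unchanged when a few letters change. Usually the sample consists mostly of good indices. It cannot always do so, but near any given point only few words give a poor sample. These few words nearly determine most letters of the current word, and we use those letters in place of the sample.

\subsection{A stable sampler}

We call the elements of $[M]^n$ \emph{words} and measure Hamming distance between them. Given maps $h_1,\dots,h_J\colon[M]^n\to[M]$, a function $f\colon[M]\to[0,1]$ and a word $c$, we write
\[
    \langle f,c\rangle:=\frac1J\sum_{j\in[J]}f(h_j(c)).
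\]

\begin{lemma}\label{lem:hash}
There are maps $h_1,\dots,h_J\colon[M]^n\to[M]$ with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For each word $c$, all but at most $2J/t$ of the maps are constant on the ball of radius $t$ around $c$.
\item\label{H2} For each $f\colon[M]\to[0,1]$, at most $2^{t^7}$ words $c$ satisfy $\langle f,c\rangle<\bar f-1/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $w:=2t^3$ and $d:=16w^2$, and call two words \emph{far} if their distance is at least $d$. Choose independently a uniform $\theta\in\{0,\dots,w-1\}$ and uniform bits $\xi(a,i)\in\{0,1\}$ for $a\in[n]$ and $i\in[M]$. Define
\[
    g(c):=\sum_{a\in[n]}\xi(a,c_a)\qquad\text{and}\qquad\beta(c):=\Bigl\lfloor\frac{g(c)+\theta}{w}\Bigr\rfloor .
\]
Changing at most $t$ letters changes $g$ by at most $t$. So for fixed $c$, the probability that $\beta$ is not constant on the ball of radius $t$ around $c$ is at most $2t/w=t^{-2}$.

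Now let $c$ and $c'$ be far. Condition on all the bits except $\xi(a,c_a)$ for $d$ positions $a$ with $c_a\ne c'_a$. Then $g(c)-g(c')$ is a translate of a $\operatorname{Bin}(d,1/2)$ variable, so it takes each value with probability at most $d^{-1/2}$. As $\beta(c)=\beta(c')$ requires $|g(c)-g(c')|<w$, this event has probability at most $2wd^{-1/2}=1/2$.

Partition $[M]$ into sets $B_1,\dots,B_J$ of size $Q$. Independently for each $j\in[J]$, take $t$ independent copies $\beta_1,\dots,\beta_t$ of $\beta$ and a uniformly random map $\pi\colon\{0,\dots,n\}^t\to B_j$, and set
\[
    h_j(c):=\pi(\beta_1(c),\dots,\beta_t(c)).
\]
The map $h_j$ is non-constant on a given ball of radius $t$ with probability at most $1/t$. It takes equal values on a given far pair with probability at most $2^{-t}+1/Q\le(1+t^{-2})/Q$.

There are at most $2M^{2n}=\exp(O(t^{10}\log t))$ balls and far pairs. For each of them, Hoeffding's inequality bounds the probability that the fraction of such indices $j$ exceeds its mean by more than $1/(t^2Q)$. The bound is
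\[
    \exp\bigl(-2J/(t^2Q)^2\bigr)=\exp(-2^{-239}t^{17}).
\]
Hence we may fix maps which satisfy~\ref{H1} and
\begin{equation}\label{eq:collide}
    |\{j\in[J]:h_j(c)=h_j(c')\}|\le(1+2t^{-2})J/Q\qquad\text{for all far }c,c'.
\end{equation}

To prove~\ref{H2}, consider any $K:=t^2Q$ pairwise far words $c^1,\dots,c^K$. For $i\in B_j$, let $p_j(i)$ be the fraction of them which $h_j$ maps to $i$. By~\eqref{eq:collide},
\[
    \frac1J\sum_j\sum_{i\in B_j}\Bigl(p_j(i)-\frac1Q\Bigr)^2
    =\frac1J\sum_j\sum_{i\in B_j}p_j(i)^2-\frac1Q
    \le\frac1K+\frac{2}{t^2Q}=\frac{3}{t^2Q}.
\]
The Cauchy--Schwarz inequality gives $\frac1J\sum_j\sum_{i\in B_j}|p_j(i)-1/Q|\le\sqrt3/t$. Since $|f-1/2|\le1/2$ and each $p_j$ is a probability distribution on $B_j$, it follows that
\[
    \frac1K\sum_{\ell\in[K]}\langle f,c^\ell\rangle
    =\frac1J\sum_j\sum_{i\in B_j}p_j(i)f(i)\ge\bar f-\frac{\sqrt3}{2t}>\bar f-\frac1t .
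\]
So the words counted in~\ref{H2} do not include $K$ pairwise far words. Taking a maximal pairwise far subset, we see that they are covered by fewer than $K$ balls of radius $d$. Their number is therefore at most $K(nM)^d=\exp(O(t^6\log t))\le2^{t^7}$.
\end{proof}

\subsection{Choosing from large sets}

Fix $\eps<1$. Let $\Omega$ be the set of all tuples $X=(X_1,\dots,X_n)$ of sets $X_a\subseteq[M]$ with $|X_a|\ge(1-\eps)M$. Two tuples are \emph{neighbours} if they differ in at most $\lambda$ positions; in particular, each tuple is its own neighbour. The sets in those positions may differ arbitrarily. This relation makes $\Omega$ a connected graph, and distances in $\Omega$ refer to this graph.

\begin{lemma}\label{lem:choice}
There are maps $I_{a,j}\colon\Omega\to[M]$, for $a\in[n]$ and $j\in[J]$, such that the following holds for every $X\in\Omega$. For all but at most $(\eps+7/t)nJ$ pairs $(a,j)$, we have $I_{a,j}(X)\in X_a$, and $I_{a,j}(Y)=I_{a,j}(X)$ for every neighbour $Y$ of $X$.
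\end{lemma}

\begin{proof}
Take the maps $h_j$ from Lemma~\ref{lem:hash}. For $X\in\Omega$ define a word and a function on $[M]$ by
\[
    c(X):=(\min X_1,\dots,\min X_n),\qquad f_X(i):=\tfrac1n|\{a\in[n]:i\in X_a\}|.
\]
Then $\bar f_X\ge1-\eps$, and $\langle f_X,c(X)\rangle$ is the fraction of pairs $(a,j)$ with $h_j(c(X))\in X_a$. Call $X$ \emph{exceptional} if $\langle f_X,c(X)\rangle<1-\eps-2/t$.

For a word $c$, let $D_c(X)$ be the distance from $X$ to the nearest exceptional tuple $Z$ with $c(Z)=c$, or $\infty$ if there is no such $Z$. Set $D(X):=\min_cD_c(X)$. Each of these functions is either identically infinite or changes by at most $1$ between neighbours.

Set $\rho:=2t^7$. At a tuple $X$, give the word $c$ the \emph{weight} $2^{-D_c(X)}$ if $D_c(X)\le\rho$, and weight $0$ otherwise. For $a\in[n]$, let the \emph{vote} $v_a(X)$ be the least $i\in[M]$ which maximises the total weight of the words $c$ with $c_a=i$.

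\begin{claim}\label{cl:vote}
Suppose that $D(X)\le t$. Then for all but at most $n/t$ positions $a$, we have $v_a(Y)=\min X_a$ for every neighbour $Y$ of $X$.
\end{claim}

\begin{claimproof}
Let $\cC:=\{c:D_c(X)\le\rho+1\}$. For $c\in\cC$ there is an exceptional $Z$ with $c(Z)=c$ which differs from $X$ in at most $\lambda(\rho+1)\le3t^8\le n/t$ positions. This has two consequences. First, $c$ and $c(X)$ differ in at most $3t^8$ letters. Second, $|f_X-f_Z|\le1/t$ pointwise, so
\[
    \langle f_X,c\rangle\le\langle f_Z,c(Z)\rangle+1/t<1-\eps-1/t\le\bar f_X-1/t .
\]
Thus~\ref{H2} gives $|\cC|\le2^{t^7}$.

Set $W:=\sum_{c\in\cC}2^{-D_c(X)}$, so that $W\ge2^{-t}$. The words with $D_c(X)\ge\rho$ contribute at most $2^{t^7-\rho}\le W/2$ to this sum. Let $Y$ be a neighbour of $X$. Every word with $D_c(X)\le\rho-1$ has weight at least $\frac12\cdot2^{-D_c(X)}$ at $Y$, so the total weight at $Y$ is at least $W/4$. On the other hand, every word of positive weight at $Y$ lies in $\cC$ and has weight at most $2\cdot2^{-D_c(X)}$ there.

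Let $W_a$ be the contribution to $W$ of the words with $c_a\ne\min X_a$. If $W_a<W/16$, then these words have total weight less than $W/8$ at $Y$. This is less than half of the total, so $v_a(Y)=\min X_a$. Finally, $\sum_aW_a\le3t^8W$. So at most $48t^8\le n/t$ positions have $W_a\ge W/16$.
\end{claimproof}

Choose thresholds $\theta_1,\dots,\theta_n\in\{0,\dots,t-1\}$ taking each value exactly $n/t$ times, and define
\[
    I_{a,j}(X):=
    \begin{cases}
        v_a(X)&\text{if }D(X)\le\theta_a,\\
        h_j(c(X))&\text{otherwise.}
    \end{cases}
\]
Fix $X\in\Omega$. We discard the pairs $(a,j)$ for which any of the following holds.
\begin{enumerate}[label=(\roman*)]
\item\label{d1} $\theta_a\in\{D(X)-1,D(X)\}$.
\item\label{d2} $D(X)\le t$, and the conclusion of Claim~\ref{cl:vote} fails for $a$.
\item\label{d3} $h_j$ is not constant on the ball of radius $t$ around $c(X)$.
\item\label{d4} $X$ is not exceptional, and $h_j(c(X))\notin X_a$.
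\end{enumerate}
These account for at most $2/t$, $1/t$, $2/t$ and $\eps+2/t$ of all pairs, respectively. Let $(a,j)$ be a remaining pair, and let $Y$ be a neighbour of $X$. By~\ref{d1} there are two cases.

If $D(X)\le\theta_a-1$, then $D(Y)\le\theta_a$. By~\ref{d2} we get $I_{a,j}(Y)=v_a(Y)=\min X_a$.

If $D(X)\ge\theta_a+2$, then $X$ is not exceptional and $D(Y)>\theta_a$. The words $c(Y)$ and $c(X)$ differ in at most $\lambda\le t$ letters. By~\ref{d3} and~\ref{d4} we get $I_{a,j}(Y)=h_j(c(Y))=h_j(c(X))\in X_a$.

In both cases $I_{a,j}(Y)$ is an element of $X_a$ which does not depend on $Y$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:compress}}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Let $\phi_1,\dots,\phi_M$ be the given selector. For $x\in\ZZ^m$ and $a\in[n]$, define the share $x^{(a)}\in\ZZ^m$ by
\[
    x^{(a)}_v:=\Bigl\lfloor\frac{x_v+a-1}{n}\Bigr\rfloor .
\]
We have $\sum_ax^{(a)}_v=x_v$, and each $x^{(a)}_v$ is a non-decreasing function of $x_v$. Hence
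\begin{equation}\label{eq:shares}
    \sum_{a\in[n]}\|x^{(a)}-y^{(a)}\|_1=\|x-y\|_1\qquad\text{for all }x,y\in\ZZ^m .
\end{equation}
Let $X_a(x)\subseteq[M]$ be the set of indices which are good at $x^{(a)}$. Then $X(x):=(X_1(x),\dots,X_n(x))$ lies in $\Omega$. With the maps of Lemma~\ref{lem:choice}, define
\[
    \psi_{a,j}(x):=\phi_i(x^{(a)}),\qquad\text{where }i=I_{a,j}(X(x)).
\]
There are $nJ=t^{97}$ such maps. Fix $x$, and let $(a,j)$ satisfy the conclusion of Lemma~\ref{lem:choice} at $X(x)$, so that $i=I_{a,j}(X(x))$ is good at $x^{(a)}$. It suffices to show that $(a,j)$ is good at $x$, with $n(L+1)$ in place of $L$.

Suppose that $\|x-y\|_1\le\lambda$. By~\eqref{eq:shares}, at most $\lambda$ shares of $x$ and $y$ differ. So $X(y)$ is a neighbour of $X(x)$, and $I_{a,j}(X(y))=i$. Also $\|x^{(a)}-y^{(a)}\|_1\le\lambda$, so $\phi_i(y^{(a)})=\phi_i(x^{(a)})$. This proves~\ref{G1}.

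For~\ref{G2}, let $v:=\phi_i(x^{(a)})$. Then
\[
    x_v+a-1\ge nx^{(a)}_v\ge n\,\overline{x^{(a)}}-nL\ge(\bar x+a-1-n)-nL,
\]
so $x_v\ge\bar x-n(L+1)$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Set
\[
    \gamma_q:=\inf_{k\ge3}\;\liminf_{n\to\infty}\frac{r_q(C^{(k)}_{kn})}{kn}.
\]
By~\eqref{eq:two} we have $\gamma_2=1$, while Theorem~\ref{thm:main} gives $\gamma_q=q-O(q^{1-1/400})$. We have not optimised the exponent. The implied constant is very large, so our theorem gives no information about $\gamma_q$ for small $q$. It would be interesting to find the least $q$ with $\gamma_q>1$, and to decide whether $q-\gamma_q$ is bounded.

The case $\tau=1$ of Lemma~\ref{lem:colouring} may be compared with Lov\'asz's theorem on Kneser graphs~\cite{Lo}. For $N\ge2k$, it takes $N-2k+2$ colours to colour $K^{(k)}_N$ so that each colour class is intersecting. If we ask instead that the edges of each monochromatic tight component have a common vertex, then $(1+o(1))N/k$ colours suffice as $N/k\to\infty$, uniformly in $k$. This is asymptotically optimal. Indeed, deleting the common vertex maps each colour class injectively to the $(k-1)$-sets, so at least $\binom Nk/\binom N{k-1}=(N-k+1)/k$ colours are needed.

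Finally, Lemma~\ref{lem:colouring} uses nothing about the target except tight connectivity and the size of its covers. It shows that every $k$-graph $H$ which consists of one tight component and has no cover of size $\tau$ satisfies $r_q(H)>(q-C_0q^{1-1/400})k\tau$. This includes tight cycles whose length is not divisible by $k$. For those cycles the density argument gives no matching upper bound, since they are not $k$-partite.

\begin{thebibliography}{99}

\bibitem{ABCM} P.~Allen, J.~B\"ottcher, O.~Cooley and R.~Mycroft, Tight cycles and regular slices in dense hypergraphs, \emph{J. Combin. Theory Ser. A} 149 (2017), 30--100.

\bibitem{AFL} N.~Alon, P.~Frankl and L.~Lov\'asz, The chromatic number of Kneser hypergraphs, \emph{Trans. Amer. Math. Soc.} 298 (1986), 359--370.

\bibitem{BDL} D.~Bal, L.~DeBiasio and A.~Lo, A lower bound on the multicolor size-Ramsey numbers of paths in hypergraphs, arXiv:2308.13255.

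\bibitem{BHKL} S.~Butler, M.~T.~Hajiaghayi, R.~D.~Kleinberg and T.~Leighton, Hat guessing games, \emph{SIAM J. Discrete Math.} 22 (2008), 592--605.

\bibitem{DIIM} M.~Datar, N.~Immorlica, P.~Indyk and V.~S.~Mirrokni, Locality-sensitive hashing scheme based on $p$-stable distributions, \emph{Proc. 20th Symposium on Computational Geometry} (2004), 253--262.

\bibitem{DS} A.~Dranishnikov and M.~Sapir, On the dimension growth of groups, \emph{J. Algebra} 347 (2011), 23--39.

\bibitem{Gy} A.~Gy\'arf\'as, Partition coverings and blocking sets in hypergraphs (in Hungarian), \emph{Commun. Comput. Autom. Inst. Hungar. Acad. Sci.} 71 (1977).

\bibitem{HLPRRS} P.~E.~Haxell, T.~{\L}uczak, Y.~Peng, V.~R\"odl, A.~Ruci\'nski and J.~Skokan, The Ramsey number for $3$-uniform tight hypergraph cycles, \emph{Combin. Probab. Comput.} 18 (2009), 165--203.

\bibitem{Hng} E.~K.~Hng, Off-diagonal Ramsey numbers for $3$-uniform tight hypergraph cycles, arXiv preprint, October 2026.

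\bibitem{ILL} R.~Impagliazzo, L.~A.~Levin and M.~Luby, Pseudo-random generation from one-way functions, \emph{Proc. 21st ACM Symposium on Theory of Computing} (1989), 12--24.

\bibitem{KS} C.~Knierim and P.~Su, Improved bounds on the multicolor Ramsey numbers of paths and even cycles, \emph{Electron. J. Combin.} 26 (2019), Paper 1.26.

\bibitem{LL} L.~Lichev and S.~Luo, Large monochromatic components in colorings of complete hypergraphs, arXiv:2302.04487.

\bibitem{LP} A.~Lo and V.~Pfenninger, The Ramsey number for $4$-uniform tight cycles, arXiv:2111.05276.

\bibitem{Lo} L.~Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{MiV} M.~Mirzakhani and J.~Vondr\'ak, Sperner's colorings and optimal partitioning of the simplex, arXiv:1611.08339.

\bibitem{MV} D.~Mubayi and J.~Verstra\"ete, Kalai's conjecture for tight trees, arXiv:2609.08012.

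\bibitem{Os} P.~A.~Ostrand, Dimension of metric spaces and Hilbert's problem 13, \emph{Bull. Amer. Math. Soc.} 71 (1965), 619--622.

\bibitem{Pf} V.~Pfenninger, On $k$-uniform tight cycles: the Ramsey number for $C_{kn}^{(k)}$ and an approximate Lehel's conjecture, arXiv:2406.14468.

\bibitem{SYXL} Y.~Sun, Y.~Yang, F.~Xu and B.~Li, New lower bounds on the multicolor Ramsey numbers $R_r(C_{2m})$, \emph{Graphs Combin.} 22 (2006), 283--288.

\bibitem{Zu} D.~Zuckerman, Randomness-optimal oblivious sampling, \emph{Random Structures Algorithms} 11 (1997), 345--367.

\end{thebibliography}

\end{document}
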